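# The sharp velocity front and the nonlinear acoustic wake for the 3D hard-sphere Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study localized perturbations of a Maxwellian with a velocity tail $\langle v\rangle^{-\beta}$, and sharpen the pointwise theorem of Lin, Wang and Wu. Our result holds for every $\beta>5$, which is optimal. We find the exact exponents in the transition to a Gaussian tail and locate its front at $|v|=4\pi t$. The nonlinear part of the solution has Gaussian decay immediately outside the sound cone, and decays faster inside the cone than previously known. At distance $d$ behind the cone there is a wake of size $t^{-1}d^{-7/2}$. We prove that this size is attained in a region where it exceeds the whole linear solution.

## 1. Results

Consider $DF=Q(F,F)$ for $x,v\in\mathbb R^3$, where $D=\partial_t+v\cdot\nabla_x$ and
$$Q(g,h)=Q^+(g,h)-\tfrac12(g\nu[h]+h\nu[g]),\qquad \nu[g]=2\pi\int|v-v_*|g(v_*)\,dv_*,$$
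$$Q^+(g,h)=\int_{\mathbb R^3}\int_{S^2}|(v-v_*)\cdot n|\,g(v_*')h(v')\,dn\,dv_*.$$
For hard spheres $Q^+$ is symmetric. Put $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $\nu=\nu[M]$ and $F=M+f$. Then
$$Df=\mathcal Lf+Q(f,f),\qquad \mathcal Lf=\mathcal L^+f-M\nu[f]-\nu f,\qquad \mathcal L^+f=2Q^+(M,f).\tag{1.1}$$
Let $f_{\rm lin}$ solve $Df=\mathcal Lf$ with the same datum $f_0$. Solutions are mild and suprema are essential. We write
$$z=\langle v\rangle,\quad T=1+t,\quad c=\sqrt{5/3},\quad d=ct-|x|,\quad \varrho=\sqrt T+|x|,\quad H=\exp\Big(-\frac{\sigma d^2}{T+|d|}\Big),$$
$$\Phi_1=T^{-2}H+\mathbf 1_{d\ge0}\,\varrho^{-3},\qquad \Phi_2=T^{-5/2}H+\mathbf 1_{d\ge0}\big(\varrho^{-4}+T^{-1}(\sqrt T+d)^{-7/2}\big).$$

### Previous results

Liu and Yu [LY] constructed the Green's function. Global solutions with polynomial tails were obtained in [GMM, Cao, DLL]. The best pointwise result I know is that of Lin, Wang and Wu [LWW1]. They take $\beta$ sufficiently large, $|f_0|\le\varepsilon z^{-\beta}\mathbf 1_{|x|\le1}$, $\delta>0$ and $\varepsilon\le\varepsilon_0(\delta)$. For some small $c_0,\sigma>0$ they prove
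$$\begin{aligned}|f|\lesssim{}&\varepsilon z^{-\beta}e^{-c_0(z\min(z,t)+t+|x|)}+\varepsilon z^{-\beta}\sqrt M\,\Phi_1\\&+\varepsilon^2z^{-\beta}\sqrt M\,\mathbf 1_{|x|\le(c+\delta)t}\big(T^{-1/2}\varrho^{-3}+T^{-3/2}(\sqrt T+|d|)^{-2}\big).\end{aligned}\tag{1.2}$$
Their later work on hard potentials [LWW2] has the same nonlinear profile. For related systems, Gaussian decay outside the cone is known with the linear prefactor $T^{-2}$ and a wake bound $T^{-1}(\sqrt T+d)^{-2}$; see [LQZ].

### New results

**Theorem 1.** Let $\beta>5$. There are $\varepsilon_0,N>0$ with the following property. If $|f_0|\le\varepsilon z^{-\beta}e^{-|x|}$ and $\varepsilon\le\varepsilon_0$, then (1.1) has a global solution, and $F\ge0$ if $F_0\ge0$. For every $\theta<1/2$ there are $C,\sigma>0$, depending only on $\beta$ and $\theta$, such that
$$|f_{\rm lin}|\le C\varepsilon\big(\Phi_1e^{-\theta|v|^2}+\mathcal W\big),\qquad |f-f_{\rm lin}|\le C\varepsilon^2\big(\Phi_2e^{-\theta|v|^2}+\mathcal W\big),$$
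where
$$\mathcal W=z^{-\beta}\min\{(1+zt)^Ne^{-2\pi zt},\,e^{-\sigma|x|}\}.$$

**Theorem 2 (sharpness).**

**(a) The weight.** Let $4<\beta\le5$ and $f_0=\varepsilon z^{-\beta}\mathbf 1_{|x|\le1}$. No solution with $F\ge0$ satisfies $|f|\le Cz^{-\beta}e^{-\delta(zt+|x|)}$ on $0\le t\le1$ for any $C,\delta>0$. So the conclusion of Theorem 1 fails.

**(b) The front.** In Theorem 1, assume $F_0\ge0$ and $\sup_xF_0\gtrsim z^{-\beta}$. Then, uniformly in $t\ge t_0>0$,
$$\lim_{|v|\to\infty}\frac{-\log\sup_xF(t,x,v)}{\min\{|v|^2/2,\ 2\pi|v|t\}}=1 .$$
For $\delta>0$ and $|v|\ge\max\{1,(4\pi+\delta)t\}$,
$$z^{-\beta}e^{-2\pi zt}\lesssim\sup_xF\lesssim_\delta z^{-\beta}(1+zt)^Ne^{-2\pi zt}.$$

**(c) The wake.** In Theorem 1, assume $\iint f_0\neq0$, $\iint vf_0=0$ and $\iint(|v|^2-5)f_0=0$. Let $\ell=t^b$ with $1/2<b<4/7$. Then for large $t$,
$$\sup_{\ell\le ct-|x|\le2\ell}\Big|\int f\,dv\Big|\asymp t^{-1}\ell^{-7/2}.$$
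In this layer $f_{\rm lin}=O(t^{-3})$, which is of smaller order.

Theorem 1 implies (1.2) and improves it in four ways.

1. "Sufficiently large $\beta$" becomes the finite-energy range $\beta>5$.
2. The velocity exponents $c_0$ and $1/4$ become $2\pi$ and any $\theta<1/2$, with $\varepsilon_0$ independent of $\theta$.
3. The parameter $\delta$ disappears. Outside the cone the nonlinear part is $O(T^{-5/2}H)$.
4. Inside the cone the spatial exponents $3$ and $2$ become $4$ and $7/2$. At $|x|=ct/2$ the rate $t^{-7/2}$ becomes $t^{-4}$.

I do not optimize $N$, and I prove no lower bound for the term $\varrho^{-4}$.

The proof borrows the splitting of [Caf, GMM, LWW1], contour shifts as in [LY], Klainerman's vector fields [Kl], and comparison arguments in the spirit of [GPV]. It adds explicit time-dependent velocity barriers and an integration by parts along the scaling field, which captures cancellation in the wave interactions.

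Below, $X=(t,x)$, $Y=(s,y)$ and $|X|=|t|+|x|$. The letters $\delta,\kappa$ denote small positive constants that may change.

## 2. Velocity weights

Let $r=|v|$. Jensen's inequality gives $2\pi z\le\nu\le2\pi\sqrt{r^2+3}$. For radial $g,h\ge0$ we use the classical formula, which goes back to Carleman [Car]:
$$Q^+(g,h)=\frac{16\pi^2}{r}\iint_{\rho^2+s^2\ge r^2}g(\rho)h(s)\min\{r,r_*,\rho,s\}\,\rho s\,d\rho\,ds,\qquad r_*^2=\rho^2+s^2-r^2 .$$
To check the constant, note that $Q^+$ has kernel $4\delta(v+v_*-v'-v_*')\,\delta(r^2+r_*^2-\rho^2-s^2)$. The angular mean of the first delta is $\min\{r,r_*,\rho,s\}/(8\pi rr_*\rho s)$.

Bounding the minimum by $r$ gives $Q^+(z^{-\beta},z^{-\beta})\lesssim1$. Bounding it by $s$ gives
$$Q^+(g,h)\le\frac{4\pi}r\int_0^\infty g(\rho)\rho\int_{|u|^2\ge r^2-\rho^2}h(u)\,du\,d\rho.\tag{2.1}$$

Fix $A\in(4,\beta-1)$, which is possible because $\beta>5$. For $\lambda\ge0$ define
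$$w_\lambda(z)=\frac1z\int_0^1a^{\beta-2-A}(\lambda+a)^Ae^{-z(\lambda+a)}\,da,\qquad \tilde w_\lambda(z)=\frac1z\int_z^\infty w_\lambda(y)\,y\,dy.$$
Differentiation and the substitution $a\mapsto a/z$ give
$$\partial_\lambda w_\lambda+zw_\lambda=A\tilde w_\lambda,\qquad w_\lambda\asymp z^{-\beta}(1+\lambda z)^Ae^{-\lambda z},\qquad \tilde w_\lambda\asymp\frac{zw_\lambda}{1+\lambda z}.\tag{2.2}$$

**Lemma 2.1.** Let $G_\theta=e^{-\theta z^2}$. Uniformly for $r\ge1$, $\lambda\ge0$ and $\frac14\le\theta\le\frac12$:

- (a) $\mathcal L^+w_\lambda\le8\pi\frac zr\tilde w_\lambda+C\frac{w_\lambda}{z+\lambda}+Ce^{-\lambda/4}G_{1/2}$;
- (b) $Q^+(w_\lambda,G_\theta)\lesssim\tilde w_\lambda+e^{-\lambda/4}G_\theta$;
- (c) $Q^+(w_\lambda,w_\lambda)\lesssim e^{-\lambda/4}\tilde w_\lambda$;
- (d) $Q^+(G_\theta,G_\theta)\lesssim zG_\theta$, and $\mathcal L^+G_\theta\lesssim(1-2\theta)^{-3/2}G_\theta$ if $\theta<\frac12$.

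*Proof.* In (2.1) put $y=\langle\rho\rangle$ and $u=z^2-y^2$. For $g=w_\lambda$, the part $y\ge z$ equals $4\pi\frac zr\|h\|_{L^1}\tilde w_\lambda$. For $h=G_\theta$ the rest is at most
$$\frac Cz\int_1^zy\,w_\lambda(y)(1+u)^{1/2}e^{-\theta u}\,dy.$$

Where $\lambda\le\theta(z+y/2)$, we have $\lambda y+\theta u\ge\lambda z+y(z-y)/8$. Splitting at $y=z/2$ shows that
$$\int_1^zy(z/y)^\beta(1+u)^{1/2}e^{-y(z-y)/8}dy\lesssim1.$$
Since $\lambda\le z$ here, this part is $O(w_\lambda/(z+\lambda))$, hence also $O(\tilde w_\lambda)$.

Where $\lambda>\theta(z+y/2)$, we have $\lambda y+\theta u\ge\theta z^2+\lambda y/3$. Since $1+u\le z^2$, this part is $O(e^{-\lambda/4}G_\theta)$. This proves (a) and (b).

For (c), restrict by symmetry to $s\le\rho$. Then $y\ge\max\{z/\sqrt2,\,z-\langle s\rangle/2\}$. By (2.2) the $y$-integral is $O(z\tilde w_\lambda e^{\lambda\langle s\rangle/2})$. Also $\int w_\lambda e^{\lambda z/2}dv\lesssim e^{-\lambda/4}$.

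For (d), use $Q^+(G_\theta,G_\theta)=G_\theta\nu[G_\theta]$. For the second bound use (2.1) and $\int_0^\infty(1+u)^{1/2}e^{-(1/2-\theta)u}du\lesssim(1-2\theta)^{-3/2}$. ∎

Choose $\lambda_0<2\pi$ with $\lambda_0A>8\pi$, and set
$$w(t,v)=w_{\lambda_0\min(t,1)}(z).$$
For $t<1$, (2.2) gives $(\partial_t+\nu)w\ge\lambda_0A\tilde w+(2\pi-\lambda_0)zw$. For $t>1$ we have $\mathcal L^+w\lesssim w$. By Lemma 2.1 there are therefore $R\ge1$ and $\sigma_0\in(0,1)$ such that
$$(\partial_t+\nu-\mathbf 1_{r\ge R}\mathcal L^+)w\ge4\sigma_0zw,\qquad |Q(g,h)|\lesssim zw\ \text{ if }|g|,|h|\le w.\tag{2.3}$$

**Lemma 2.2 (comparison).** There is $\varepsilon_1>0$ with the following property. Let $0\le g\le\varepsilon_1w$, $0\le y\le Cw$ and $y(0)=0$. Suppose that along characteristics
$$(D+\nu)y\le\mathcal Jy:=\mathcal L^+y+M\nu[y]+2Q^+(g,y)+g\nu[y]+y\nu[g].$$
Then $y=0$.

*Proof.* For large $\Lambda$ and small $\varepsilon_1$, (2.3) and $|\partial_tw|\lesssim zw$ give
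$$\mathcal Jw\le(\partial_t+\nu+\Lambda)w-3\sigma_0zw\le(1-\delta)(\partial_t+\nu+\Lambda)w.$$
So $y\le Ce^{\Lambda t}w$ implies $y\le(1-\delta)Ce^{\Lambda t}w$. Iterate. ∎

## 3. The linear problem

### 3.1 Classical input

Let $\mathcal H=L^2(M^{-1}dv)$ and $\mathcal G=z^{-2}M^{1/2}L^\infty_v\subset\mathcal H$. Let $P$ be the orthogonal projection onto $\ker\mathcal L$. It depends only on the five conserved moments, so it extends to functions of finite energy. Put $B(\eta)=\mathcal L-iv\cdot\eta$. For small $k_0>0$ the following facts are classical [EP, LY, UY].

**(S1)** For complex $|\eta|<3k_0$, $B(\eta)$ has a holomorphic rank-five spectral projection $\Pi(\eta)$ with $\Pi(0)=P$.

**(S2)** For $\omega\in S^2$,
$$B(k\omega)\Pi(k\omega)=\sum_{j=1}^4(-ic_jk+\Lambda_j(k))\Pi_j(k,\omega).$$
Here $(c_j)=(c,-c,0,0)$ and $\Lambda_j=-\kappa_jk^2+O(k^3)$ with $\kappa_j>0$. The $\Lambda_j$ and the eigenprojections $\Pi_j$ are holomorphic in $k$. The $\Pi_j$ are rotation equivariant, and they are orthogonal at $k=0$. The range of $\Pi_1(0,\omega)$ is spanned by $E_\omega M$, where $E_\omega=v\cdot\omega+|v|^2/(3c)$.

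**(S3)** For real $\eta$, $\|e^{tB(\eta)}(1-\mathbf 1_{|\eta|\le k_0}\Pi(\eta))\|_{\mathcal H\to\mathcal H}\lesssim e^{-\delta t}$.

**(S4)** The operator $\mathcal L+\nu$ maps $\mathcal H$ into $M^{1/2}L^\infty$, and $z^{-n}M^{1/2}L^\infty$ into $z^{-n-1}M^{1/2}L^\infty$.

We also use the $L^2$–$L^\infty$ estimate obtained by iterating Duhamel's formula [Guo, UY].

**(S5)** If $Dh=\mathcal Lh$, $\|h(0)\|_{L^\infty_x\mathcal G}\le1$ and $\|h(t)\|_{L^2_x\mathcal H}\le e^{-\delta t}$, then $\|h(t)\|_{L^\infty_x\mathcal G}\lesssim e^{-\delta t}$.

Put $V=\Pi|_{\operatorname{ran}P}$, $V^\sharp=(P\Pi P)^{-1}P\Pi$ and $J=V^\sharp BV$. Then $J(\eta)$ is a holomorphic equivariant $5\times5$ matrix, and $e^{tB}\Pi=Ve^{tJ}V^\sharp$. Moreover
$$J=J_1+O(|\eta|^2),\qquad J_1=-iP(v\cdot\eta)P,\qquad J_1^3=-c^2(\eta\cdot\eta)J_1.$$
The identity $V=((\mathcal L+\nu)V)(\nu+iv\cdot\eta+J)^{-1}$ and (S4) show that $V$ is holomorphic with values in $\mathcal G$.

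**Lemma 3.1.** Let $\eta=\xi+iae$ with $\xi$ real, $|\xi|\le k_0$, $0<a\le k_0$ and $e\in S^2$. Let $\xi'$ be the part of $\xi$ orthogonal to $e$. Then
$$\|e^{tJ(\eta)}\|\lesssim\exp t\big(ca+Ca^2-\kappa|\xi|^2-\kappa a|\xi'|^2/|\eta|^2\big).$$

*Proof.* By (S2), a matrix $I+O(|\xi|)$ conjugates $J(\xi)$ to a normal matrix with spectrum in $\{\operatorname{Re}\le-\kappa|\xi|^2\}$. Also $J(\eta)=J(\xi)+aP(v\cdot e)P+O(a|\eta|)$ and $\|P(v\cdot e)P\|=c$. Hence
$$\|e^{tJ(\eta)}\|\lesssim e^{t(ca+Ca^2-\kappa|\xi|^2)}.\tag{3.1}$$

Next let $\zeta=p+iq$ satisfy $\zeta^2=\eta\cdot\eta$. Then $(a^2-q^2)(a^2+p^2)=a^2|\xi'|^2$ and $p^2\le|\xi|^2$. So $|q|\le a_*:=a(1-|\xi'|^2/(2|\eta|^2))$. We have
$$e^{tJ_1}=I+\frac{\sin c\zeta t}{c\zeta}J_1+\frac{1-\cos c\zeta t}{c^2\zeta^2}J_1^2.$$
If $|\zeta|\ge|\eta|/4$, this is $O(e^{ca_*t})$. Otherwise $a\ge0.68|\eta|$ and $|\zeta|\le0.4a$, and it is $O((1+at)^2e^{0.4cat})=O(e^{ca_*t})$.

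By Gronwall's lemma, $\|e^{tJ}\|\lesssim e^{t(ca_*+C|\eta|^2)}$. Take a geometric mean of this bound and (3.1), with a small weight on this bound. ∎

### 3.2 Fluid kernels

Let $\mathbb G(t)$ be the linear semigroup. If $h$ is supported in $|x|\le1$ and $\|h\|_{L^\infty_x\mathcal G}\le1$, then $\nu\ge|v|$ and Gronwall's lemma give
$$\|\mathbb G(t)h(x)\|_{\mathcal G}\lesssim e^{C_0t-|x|}.\tag{3.2}$$
Fix $L\ge2\max(C_0,c)$. We consider kernels $\mathcal H\to\mathcal G$ of the form
$$K^\circ(t,x)=(2\pi)^{-3}\int_{|\eta|\le k_0}e^{ix\cdot\eta}\,\mathsf a(\eta)e^{tJ(\eta)}\mathsf b(\eta)\,d\eta,$$
with $\mathsf a,\mathsf b$ holomorphic. We say $K^\circ$ has *type* $m\in\{0,1\}$ if $\mathsf a=O(|\eta|^m)$.

Let $\Gamma$ range over $\partial_t$, $\partial_i$, $\Omega_{ij}=x_i\partial_j-x_j\partial_i$ and $S=t\partial_t+x\cdot\nabla$. Put
$$[u]=\sum_{|\alpha|\le2}\|\Gamma^\alpha u\|,\qquad \Sigma=\{t\ge1,\ ct/2\le|x|\le2ct\}.$$
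Fix a small $\sigma_1>0$. Call $g(t,p,\omega)$ *Gaussian of order $a$* if, for all $n,i,l,\alpha$,
$$\|(p/\sqrt t)^n(t\partial_t)^i(\sqrt t\,\partial_p)^l\partial_\omega^\alpha g\|\lesssim t^{-a}e^{-\sigma_1p^2/t}\qquad(t\ge1,\ |p|\le3Lt).\tag{3.3}$$

**Lemma 3.2.** For $t\ge1$ and $|x|\le2Lt$,
$$[K^\circ]\lesssim T^{-2-m/2}e^{-\sigma_1d^2/t}+\mathbf 1_{d\ge0}\,\varrho^{-3-m}.\tag{3.4}$$
If $m=1$, then in the variables $p=|x|-ct$ and $e=x/|x|$,
$$K^\circ=\sum_{j=0}^2\partial_p^jh_j+O(\varrho^{-4}),\tag{3.5}$$
where $h_j(t,p,e)$ is Gaussian of order $7/2-j$ and supported in $\Sigma$.

*Proof.* The fields $\partial_t,\partial_i$ and, by equivariance, $\Omega_{ij}$ turn $K^\circ$ into sums of kernels of the same type. So it suffices to estimate $K^\circ$ and its $S$-derivatives.

*Plane waves.* Put $n=2+m$. In polar coordinates,
$$K^\circ=\sum_j\int_{S^2}(\partial_p^ng_j)(t,x\cdot\omega-c_jt,\omega)\,d\omega,\qquad g_j=\int_{-k_0}^{k_0}e^{ikp+t\Lambda_j(k)}b_j(k,\omega)\,dk.\tag{3.6}$$
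Here $b_j$ is holomorphic in $k$ and smooth in $\omega$. Shift the contour to $\operatorname{Im}k=\delta p/t$. The vertical sides are $O(e^{-\kappa t})$, and we find that $g_j$ is Gaussian of order $1/2$. The field $S$ replaces $g_j$ by $(t\partial_t+p\partial_p-n)g_j$, which has the same order.

For $|x|\le\sqrt t$, (3.6) is $O(t^{-(n+1)/2})$. Let $\rho=|x|\ge\sqrt t$, and let $\bar g$ be the azimuthal integral of $g_j$ over the circle $\omega\cdot e=\mu$. It is even in $\sqrt{1-\mu^2}$, hence smooth for $\mu\in[-1,1]$. Integrating by parts, with $p=\rho\mu-c_jt$,
$$\int_{-1}^1\partial_p^n\bar g\,d\mu=\sum_{l<n}\frac{(-1)^l}{\rho^{1+l}}\Big[\partial_p^{n-1-l}\partial_\mu^l\bar g\Big]_{\mu=-1}^{1}+\frac{(-1)^n}{\rho^n}\int_{-1}^1\partial_\mu^n\bar g\,d\mu.\tag{3.7}$$
The last term is $O(\rho^{-n-1})$, and so is every boundary term with $|p|\gtrsim\rho$. Only the terms with $p=\pm(\rho-ct)$ remain, and we may cut these off smoothly to $\Sigma$.

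Move the cutoff and $\rho^{-1-l}$ inside the derivatives. This gives $\sum_{j<n}\partial_p^jh_j+O(\varrho^{-n-1})$, with $h_j$ of order $n-j+1/2$. It proves (3.5), and (3.4) for $d\ge0$.

*Outside the cone.* Shift the component of $\eta$ along $e$ by $ia$, where $a=\delta(|d|+\sqrt t)/t$. The side pieces are $O(e^{-\kappa t})$. Use Lemma 3.1 and $\int_{S^2}e^{-b(1-(\omega\cdot e)^2)}d\omega\lesssim1/b$. The shifted integral is at most
$$Ce^{-a|d|+Ca^2t}\int|\eta|^me^{-\kappa t|\xi|^2}\frac{|\eta|^2}{at|\xi|^2}\,d\xi\lesssim t^{-3/2}a^{m+1}e^{-\delta d^2/(2t)}.$$
This is the required bound for $K^\circ$.

For the $S$-derivatives, differentiate $K^\circ(\mu t,\mu x)$ at $\mu=1$ after rescaling $\eta$. The boundary terms on $|\eta|=k_0$ are $O(e^{-\kappa t})$. The new matrix is $\mu J(\eta/\mu)=J(\eta)+O(|\mu-1||\eta|^2)$. It satisfies Lemma 3.1 for complex $\mu$ near $1$. By Cauchy's estimate, the $\mu$-derivatives of the symbol obey the same bound, so the same shift applies. ∎

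Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\Theta=\chi(t)(1-\chi(|x|/Lt))$. Let $K_0=\Theta K_0^\circ$, where $K^\circ_0$ has $(\mathsf a,\mathsf b)=(V,V^\sharp)$.

Call a smooth kernel $K$ *negligible* if it is supported in $\{t\ge1,|x|\le2Lt\}$ and $[K]\lesssim e^{-\delta t}$. By (3.4), $(\partial\Theta)K^\circ$ is negligible. Let $\mathfrak K$ be the set of finite sums of negligible kernels and kernels $\Theta\partial_iK^\circ$. Its members satisfy (3.4) with $m=1$, and (3.5). Since $J$ and $V^\sharp(1-P)$ vanish at $\eta=0$,
$$K_0(1-P),\ \partial_tK_0,\ \partial_iK_0\in\mathfrak K.$$

### 3.3 Splitting the solution operator

Put $\mathcal R(t)h=\mathbb G(t)h-K_0(t)*_xh$. For $h$ as in (3.2),
$$\|\mathcal R(t)h(x)\|_{\mathcal G}\lesssim e^{-\delta|X|}.\tag{3.8}$$
Indeed, for $t\ge2$ and $|x|\le Lt-1$, apply (S3) and (S5) to $\mathbb Gh-K_0^\circ*_xh$. Elsewhere use (3.2) and (3.4). Decrease $\sigma_0$ to at most half the rate in (3.8).

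From now on $*$ is space-time convolution. Let $\mathcal A=\mathbf 1_{r<R}\mathcal L^+-M\nu[\cdot]$, which maps $z^{-\beta}L^\infty$ into $\mathcal G$. Given $(f_0,U)$, let $g$ solve
$$(D+\nu-\mathbf 1_{r\ge R}\mathcal L^+)g=U,\qquad g(0)=f_0.$$
The solution of $(D-\mathcal L)f=U$, $f(0)=f_0$, is then the sum of
$$\mathrm{Loc}(f_0,U)=g+\int_0^t\mathcal R(t-s)\mathcal Ag(s)\,ds\qquad\text{and}\qquad\mathrm{Fl}(f_0,U)=K_0*\mathcal Ag.$$

Let $\varphi>0$ satisfy $\varphi(X)\le e^{\sigma_0|X-Y|}\varphi(Y)$. Then
$$|f_0|\le\varphi w,\quad|U|\le z\varphi w\quad\Longrightarrow\quad|g|+|\mathrm{Loc}(f_0,U)|\lesssim\varphi w.\tag{3.9}$$
To see this, note that $|D\varphi|\le2\sigma_0z\varphi$. By (2.3), a multiple of $\varphi w$ dominates the Neumann series for $g$. Then sum (3.8) over unit cubes.

Suppose $f_0=0$ and $PU=0$. Taking moments gives $P\mathcal Ag=-\partial_tPg-\sum_i\partial_iP(v_ig)$. This is legitimate because $m(t)=\int z^3w\,dv$ is locally integrable:
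$$\int_0^1m(t)\,dt\lesssim\int_1^\infty z^{4-\beta}dz<\infty.$$
Hence
$$\mathrm{Fl}(0,U)=K_0(1-P)*\mathcal Ag-\partial_tK_0*Pg-\sum_i\partial_iK_0*P(v_ig).\tag{3.10}$$
All these kernels lie in $\mathfrak K$. Under (3.9), the sources have $\mathcal H$-norm $O(m\varphi)$, and $m$ is constant for $t\ge1$.

## 4. Wave interactions

Let $d_\pm=\max(\pm d,0)$, and put
$$\gamma=\frac{d_-^2}{t+d_-},\qquad\Psi=e^{-\sigma\gamma}\big(\varrho^{-3}+T^{-2}\langle d_+/\sqrt T\rangle^{-3}\big).$$
The function $\gamma$ is convex and homogeneous of degree one, hence subadditive. Outside the cone, $H\asymp e^{-\sigma\gamma}$.

Fix $\sigma\ll\min(\sigma_0,\sigma_1)$. The exponents $\gamma$ and $d^2/(T+|d|)$ are Lipschitz, and the jumps of $\Phi_j$ at $d=0$ are dominated by the $H$ terms. Therefore
$$\Phi(Y)\lesssim e^{\sigma_0|X-Y|/4}\Phi(X)\qquad\text{for }\Phi\in\{\Phi_1,\Phi_2,\Psi\}.\tag{4.1}$$
Also $\Phi_1+\Phi_2\lesssim\Psi$ and $\Psi^2+e^{-\sigma_0|X|}\lesssim\Phi_2$.

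**Proposition 4.1.** Let $K\in\mathfrak K$. Let $\mathcal F\in C^2(\mathbb R^4;\mathcal H)$ vanish for $t\le1$ and satisfy $[\mathcal F]\le\Psi^2$. Then
$$[K*\mathcal F]\lesssim\Psi,\qquad\|K*\mathcal F\|\lesssim\Phi_2.$$

*Proof.* The convolution vanishes for $t\le2$, so let $t\ge2$. Define
$$k_1=\varrho^{-4},\qquad k_2=\mathbf 1_{|x|\le2Lt}T^{-1}\varrho^{-3}\lesssim k_1,\qquad q_\alpha=\mathbf 1_\Sigma T^{-\alpha}e^{-\sigma_1d^2/(2T)},$$
$$F_1=\varrho^{-6},\qquad F_2=\mathbf 1_\Sigma T^{-4}\langle d/\sqrt T\rangle^{-6},\qquad F_*=F_1+F_2.$$
Then $\Psi^2\lesssim e^{-\sigma\gamma}F_*$ and $[K]\lesssim e^{-\sigma\gamma}(q_{5/2}+k_1)$.

**Step 1: scalar convolutions.** Direct integration gives
$$\int F_*dx\lesssim T^{-3/2},\quad\int F_*dt\lesssim\langle x\rangle^{-7/2},\quad\int q_\alpha dx\lesssim T^{5/2-\alpha},\quad\int q_\alpha dt\lesssim\langle x\rangle^{1/2-\alpha}.\tag{4.2}$$
For radial $g,h\ge0$ on $\mathbb R^3$, we have $g*_xh\le2\pi|x|^{-1}\int g\rho\,d\rho\int h\rho\,d\rho$. Hence
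$$\int q_\alpha(\tau,x-y)F_2(s,y)\,dy\lesssim|x|^{-1}(1+\tau)^{3/2-\alpha}(1+s)^{-5/2}.\tag{4.3}$$

Let $*_e$ and $*_l$ denote the parts of a convolution with source time $s\le t/2$ and $s\ge t/2$. By (4.2), $q_\alpha*_eF_*\lesssim T^{-\alpha}$. We claim that for $d\ge\sqrt T$,
$$q_\alpha*_eF_*\lesssim T^{-\alpha}\big(e^{-\sigma_1d^2/(8T)}+(T/d)^{3/2}\langle x\rangle^{-1}\big).\tag{4.4}$$
For $|x|\le1$ this follows from the previous bound. Otherwise we split the source in two.

- Where $cs+|y|\le d/2$, we have $c(t-s)-|x-y|\ge d/2$. This gives the first term.
- Elsewhere $F_1\lesssim(\sqrt d+|y|)^{-6}$. Integrating the Gaussian in $s$, and then integrating in $y$, gives $T^{1/2-\alpha}d^{-3/2}$. On this part of the support of $F_2$ we have $s\ge d/(6c)$, and (4.3) applies.

For late sources, $F_1\lesssim(\sqrt T+|y|)^{-6}$ and $F_2\lesssim T^{-4}$. For $F_1$, integrate the kernel in time and split at $|x-y|=\varrho/2$. For $F_2$, integrate the kernel in space. This gives
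$$q_{5/2}*_lF_*\lesssim T^{-3/2}\varrho^{-2}+T^{-3},\qquad q_{7/2}*_lF_1\lesssim T^{-3/2}\varrho^{-3}+\varrho^{-6}\log T.\tag{4.5}$$

Finally,
$$k_1*_eF_*+k_1*_lF_1\lesssim\varrho^{-4}+T^{-4},\qquad k_1*_lF_2\lesssim T^{-7/2}.\tag{4.6}$$
The first term is bounded by $(\sqrt T+|\cdot|)^{-4}*_x\langle\cdot\rangle^{-7/2}\lesssim\varrho^{-4}+T^{-1/2}\varrho^{-7/2}$. For the second, use $\int_0^tk_1(\tau,y)d\tau\lesssim|y|^{-2}\langle y/\sqrt T\rangle^{-2}$ and rescale by $\sqrt T$, which gives $T^{-1/2}\varrho^{-4}$. For the third, use $\int k_1dx\lesssim T^{-1/2}$.

**Step 2: the bound with derivatives.** We have $\Omega(K*\mathcal F)=\Omega K*\mathcal F+K*\Omega\mathcal F$ and
$$S(K*\mathcal F)=((S+4)K)*\mathcal F+K*S\mathcal F.\tag{4.7}$$
By subadditivity of $\gamma$,
$$[K*\mathcal F]\lesssim e^{-\sigma\gamma}\,(q_{5/2}+k_1)*F_*.$$
If $d\le\sqrt T$, then $\varrho\gtrsim T$, and Step 1 bounds this by $T^{-5/2}e^{-\sigma\gamma}\lesssim\Phi_2$. This proves both claims there.

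If $d\ge\sqrt T$, then $\varrho\lesssim T$ and $\Psi\asymp\varrho^{-3}+T^{-1/2}d^{-3}$. Each term from Step 1 is $O(\Psi)$. For (4.4), distinguish $|x|\le ct/8$ from $|x|\ge ct/8$, and use $T^{-2}d^{-3/2}\le T^{-7/2}+T^{-1/2}d^{-3}$.

**Step 3: cancellation.** Fix $X$ with $d\ge\sqrt T$. We show that
$$\|K*\mathcal F\|(X)\lesssim\big(((T/d)^2q_{7/2}+k)*F_*\big)(X),\qquad k=\begin{cases}k_1,&|x|\le ct/8,\\k_2,&|x|>ct/8.\end{cases}\tag{4.8}$$

Write the kernel variable as $(\tau,x')$ with $x'=(c\tau+p)e$. In the coordinates $(\tau,p,e)$ we have $S=\tau\partial_\tau+p\partial_p$. The constant-coefficient derivative in the direction $X$ is
$$\partial_X=-\Delta\,\partial_p+\mathcal V,\qquad\Delta=ct-x\cdot e\ge d,\qquad\mathcal V=t\big(\partial_\tau+|x'|^{-1}\mathcal Y\big),$$
where $\mathcal Y=t^{-1}x\cdot\nabla_e$ and $\nabla_e$ is the spherical gradient.

Now $\partial_ph=(\mathcal V-\partial_X)(h/\Delta)$, and $(\partial_Xg)*\mathcal F=S(g*\mathcal F)$ at the point $X$. So (4.7) gives, at $X$,
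$$(\partial_ph)*\mathcal F=(\mathcal Th)*\mathcal F-(h/\Delta)*S\mathcal F,\qquad\mathcal Th=(\mathcal V-S-4)(h/\Delta).\tag{4.9}$$

Let $\mathcal C^a$ be the class of functions supported in $\Sigma$ that satisfy (3.3) for $\tau\le t$, with $\mathcal Y$ in place of $\partial_\omega$ and constants independent of $X$. The function $l=|x|-x\cdot e$ lies in $[0,\Delta]$ and satisfies $\mathcal Yl=-l(2|x|-l)/t$. Hence $\mathcal Y^n(1/\Delta)=O(1/\Delta)$. It follows that $\mathcal T$ and multiplication by $1/\Delta$ both map $\mathcal C^a$ into $(t/d)\,\mathcal C^{a+1}$. Also
$$\mathcal T\partial_ph=\partial_p(\mathcal Th+h/\Delta)+t|x'|^{-2}\mathcal Y(h/\Delta).$$
In (3.5), $h_j\in\mathcal C^{7/2-j}$. Applying (4.9) $j$ times bounds $(\partial_p^jh_j)*\mathcal F$ by $C(T/d)^2q_{7/2}*[\mathcal F]$. This proves (4.8) with $k=k_1$.

Now let $|x|>ct/8$ and $K=\Theta\partial_iK^\circ$. Let $\psi$ be a smooth function of $|x'|/\tau$, equal to $1$ below $c/4$ and to $0$ above $c/2$. Put $K_c=\psi\Theta K^\circ$. Lemma 3.2 gives
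$$K=\sum_j\partial_p^jh_j+\partial_iK_c+O(k_2),\qquad[K_c]\lesssim\tau k_2,\qquad\|\nabla K_c\|\lesssim k_1.$$
In Cartesian variables $\tau\partial_\tau=S-x'\cdot\nabla$, so $\|\partial_\tau K_c\|\lesssim k_2$. For $u=K_c*\mathcal F$ we get
$$|x|\,\|\nabla u\|\lesssim\|Su\|+\|\Omega u\|+t\|\partial_tu\|\lesssim t\,k_2*[\mathcal F].$$
Negligible kernels are $O(k_2)$, so (4.8) follows.

**Step 4: conclusion.** By (4.4)–(4.6), the early sources and the late part of $F_1$ contribute to (4.8) at most
$$C\Big(T^{-5/2}H+d^{-7/2}\langle x\rangle^{-1}+(T/d)^2\big(T^{-3/2}\varrho^{-3}+\varrho^{-6}\log T\big)+\varrho^{-4}\Big).$$
The middle terms are $O(\varrho^{-4})$ for $|x|\le ct/8$, and $O(T^{-1}d^{-7/2})$ otherwise.

The late part of $F_2$ remains. Put $\tau=t-s$.

If $|x|\le ct/8$, then $|x-y|\gtrsim T$ on its support. So $k_1\lesssim T^{-4}$, and $q_{7/2}$ vanishes unless $\tau\gtrsim T$. By (4.2) the contribution is $O(T^{-4})$.

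Let $|x|>ct/8$. For $\tau\le d/(6L)$, the supports of the kernels force $cs-|y|\ge d/2$, so $F_2\lesssim T^{-1}d^{-6}$. This part contributes $O(Td^{-8}\log^2T)$.

For $\tau\ge d/(6L)$, (4.3) bounds the $q_{7/2}$ term by $CT^{-3/2}d^{-3}$. For the $k_2$ term, use $k_2\lesssim d^{-1}\langle x-y\rangle^{-3}$ and $\int_{t/2}^tF_2\,ds\lesssim T^{-7/2}$. This gives $CT^{-7/2}d^{-1}\log T$.

Since $\sqrt T\le d\lesssim T$, all three quantities are $O(T^{-1}d^{-7/2}+T^{-4})$. ∎

## 5. Construction of the solution

Let $E=w(1,\cdot)L^\infty_v$. We seek $f=e+u$, where $e$ is measurable and $u:\mathbb R^4\to E$ vanishes for $t\le1$. We require $u$ to have bounded, uniformly continuous derivatives up to order two. The norms are
$$\|e\|=\sup e^{\sigma_0|X|}|e|/w,\qquad\|u\|=\sup\,[u]/\Psi.$$
Put $U_e=Q(e,e+2u)$ and $U_u=Q(u,u)$. Both are annihilated by $P$. Consider the map
$$e'=\mathrm{Loc}(f_0,U_e),\qquad u'=\mathrm{Fl}(f_0,U_e)+\mathrm{Loc}(0,U_u)+\mathrm{Fl}(0,U_u).$$
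Let $n=\|e\|+\|u\|$. By (2.3) and (3.9), $\|e'\|\lesssim\varepsilon+n^2$. Convolving with exponentially localized sources, and using (3.4), (3.10) and (4.1), we get
$$[\mathrm{Fl}(f_0,0)]\lesssim\varepsilon\Phi_1,\qquad[\mathrm{Fl}(0,U_e)]\lesssim n^2\min(\Phi_1,\Phi_2).\tag{5.1}$$
Here all derivatives fall on the kernel, at the cost of a factor $(1+|Y|)^2$ on the source.

Next, $[U_u/z]\lesssim n^2\Psi^2$. The maps $U\mapsto g$ and $U\mapsto\mathrm{Loc}(0,U)$ commute with space-time translations. They satisfy (3.9) with the constant weight $w(1,\cdot)$. So they preserve our $C^2$ class and commute with constant-coefficient derivatives.

Freeze the coefficients of $\Gamma^\alpha$ at $X$ and apply the frozen operator to $U_u/z$ at $Y$. The result has norm at most
$$Cn^2(1+|X-Y|)^2\Psi^2(Y)\lesssim n^2\Psi^2(X)e^{\sigma_0|X-Y|}.$$
By (3.9), $[g]+[\mathrm{Loc}(0,U_u)]\lesssim n^2\Psi^2$. By (3.10) and Proposition 4.1,
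$$[\mathrm{Fl}(0,U_u)]\lesssim n^2\Psi,\qquad\|\mathrm{Fl}(0,U_u)\|_E\lesssim n^2\Phi_2.$$
The $\mathrm{Fl}$ terms have bounded derivatives of every order, because their sources are integrable.

The map is therefore a term of size $O(\varepsilon)$ plus a bounded quadratic map. For small $\varepsilon$ it has a fixed point with $n\lesssim\varepsilon$. Then $f=e+u$ solves (1.1), and
$$|f_{\rm lin}|\lesssim\varepsilon\Phi_1w,\qquad|f-f_{\rm lin}|\lesssim\varepsilon^2\Phi_2w.\tag{5.2}$$

Lemma 2.2 gives uniqueness among solutions with $|f|\le\varepsilon_1w/2$. If $F_0\ge0$, the negative part $y$ of $F$ satisfies $y\le|f|$ and $(D+\nu)y\le2Q^+(M+|f|,y)+y\nu[|f|]$. So $y=0$.

## 6. Sharp velocity tails

We now improve the velocity weight in (5.2). Let $\varphi(t,x)$ satisfy
$$e^{-t}\le\varphi\lesssim T^{-3/2},\qquad|\partial_t\varphi|+|\nabla\varphi|\le\varphi.$$
For $\Phi=\Phi_1$, $\Phi_2$ or $\Phi_1+\Phi_2$, the function $\varphi=e^{-t}+\sup_Ye^{-|X-Y|/2}\Phi(Y)$ qualifies. By (4.1) it is comparable to $\Phi+e^{-t}$.

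Let $\theta(t)\in[\frac14,\frac12)$ satisfy $0\le\theta'\le1/(100T)$. Choose $\delta_0>0$ with $4(1+\pi\delta_0)<A$. Put
$$G=e^{-\theta(t)z^2},\qquad W=T^{N_0}w_{2\pi t},\qquad\tilde W=T^{N_0}\tilde w_{2\pi t},$$
$$\mu=1+\delta_0\Big(\frac\pi2+\arctan\frac{x\cdot v}{|v|}\Big),\qquad\mathcal B=\mu(\varphi G+W),\qquad\mathcal E=z\varphi G+\tilde W+z\langle x\rangle^{-2}W.$$
The factor $\mu$ absorbs the perturbation of the collision frequency without changing the rate $2\pi$.

**Lemma 6.1.** There are $N_0,C,\kappa>0$, independent of the function $\theta$, such that for $r\ge R(\theta(t)):=C(1-2\theta(t))^{-3/2}$,
$$(D+\nu-\mathcal L^+)\mathcal B\ge\kappa\mathcal E,\qquad Q^+(\mathcal B,\mathcal B)\lesssim z\varphi^2G+T^{-3/2}\tilde W.$$

*Proof.* If $z\le100T$, then $\theta'z^2\le z$. If $z\ge100T$, then $z^2G\lesssim w_{2\pi t}$. With (2.2) this gives
$$(D+\nu)(\varphi G+W)\ge(2\pi-2)z\varphi G+2\pi A\tilde W+(N_0-C)W/T.$$
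Lemma 2.1 and $T^{N_0}e^{-\pi t/2}\lesssim_{N_0}\varphi$ give
$$\mathcal L^+\mathcal B\le(1+\pi\delta_0)8\pi\tfrac zr\tilde W+CW/T+C_{N_0}(1-2\theta)^{-3/2}\varphi G.$$
In both inequalities $C$ is independent of $N_0$. Also $D\mu\ge\delta_0r\langle x\rangle^{-2}$. Choose $N_0$ large, and then the constant in $R(\theta)$. This proves the first claim. The second follows from Lemma 2.1(b)–(d). ∎

*The bound for $f$.* Fix $\theta_*\in(\frac14,\frac12)$ and take $\varphi\asymp\Phi_1+\Phi_2+e^{-t}$. Put
$$\theta(t)=\min\{\theta_*,\tfrac14+\delta\log T\},\qquad a(t)=C_1e^{R(\theta(t))^2},\qquad b=\varepsilon a(t)\mathcal B.$$
Choose $\delta=\delta(\theta_*)\le1/100$ so small that $a(t)\le a(0)T$. For large $C_1$, (5.2) gives $|f|\le b$ at $t=0$ and on $\{r\le R(\theta(t))\}$.

By (5.2), $|\nu[f]|\lesssim\varepsilon z\min(\varphi,\langle x\rangle^{-2})$. Hence for $r\ge R(\theta(t))$,
$$M|\nu[f]|+|\nu[f]|b+Q^+(b,b)\le C\big(\varepsilon+\varepsilon^2a+\varepsilon^2a^2T^{-3/2}\big)\mathcal E\le(D+\nu-\mathcal L^+)b.$$
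The last step needs $C_1$ large and $\varepsilon a(0)$ small. Neither condition involves $\theta_*$.

So $y=(|f|-b)_+$ satisfies $(D+\nu)y\le\mathcal L^+y+2Q^+(|f|,y)+y\nu[|f|]$. By Lemma 2.2, $y=0$. On the bounded time interval where $\theta(t)<\theta_*$ we have $G\lesssim_{\theta_*}W$. Therefore
$$|f|\lesssim_{\theta_*}\varepsilon(\varphi G_{\theta_*}+W)\qquad\text{for all }t.\tag{6.1}$$

*The bounds for $f^{(1)}=f_{\rm lin}$ and $f^{(2)}=f-f_{\rm lin}$.* Now take $\theta\equiv\theta_*$ and $\varphi_j\asymp\Phi_j+e^{-t}$, with corresponding $\mathcal B_j,\mathcal E_j$. By (5.2), $M|\nu[f^{(j)}]|\lesssim\varepsilon^j\mathcal E_j$. By (6.1), Lemma 6.1 and $\varphi^2\lesssim\varphi_2$, we have $|Q(f,f)|\lesssim_{\theta_*}\varepsilon^2\mathcal E_2$. The same comparison, now linear, with barrier $C_{\theta_*}\varepsilon^j\mathcal B_j$ gives
$$|f^{(j)}|\lesssim_{\theta_*}\varepsilon^j\big((\Phi_j+e^{-t})G_{\theta_*}+W\big).$$

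Given $\theta<\frac12$, choose $\theta_*>\theta$ and $N=N_0+A$, and allow $\sigma$ to decrease.

- For $|x|\le2ct+1$, we have $e^{-t}\lesssim T^{-5/2}H$ and $W\lesssim\mathcal W$.
- For $|x|\ge2ct+1$, (5.2) also gives $|f^{(j)}|\lesssim\varepsilon^jz^{-\beta}e^{-\delta|X|}$. Take the minimum of the two bounds, and use $\min(e^{-\delta|X|},G_{\theta_*})\lesssim T^{-5/2}He^{-\theta|v|^2}$.

This proves Theorem 1. ∎

## 7. Proof of Theorem 2

### (a) The weight

Under the assumed bound, $\iint|v|^2f\,dv\,dx$ is finite and constant on $(0,1]$. As $t\to0$, $f(t,x+tv,v)\to f_0(x,v)$ almost everywhere. Also $f(t,x+tv,v)\ge-\min(M,Ce^{-\delta|x|})$, which is integrable against $|v|^2$. Fatou's lemma gives $\iint|v|^2f_0<\infty$. This is false for $\beta\le5$. ∎

### (b) The front

For $r\ge1$, the integral of $|\nu[f]|$ along a characteristic is at most $C\varepsilon\int_{\mathbb R} z\langle x+sv\rangle^{-2}ds\lesssim\varepsilon$. Dropping the gain term gives $\sup_xF\gtrsim z^{-\beta}e^{-\nu t}$. Letting $|x|\to\infty$ gives $\sup_xF\ge M$. Note that $0\le\nu-2\pi z\le2\pi/z$.

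Theorem 1 gives, for every $\theta<\frac12$,
$$F\lesssim_\theta e^{-\theta r^2}+z^{-\beta}(1+zt)^Ne^{-2\pi zt}.$$
The limit follows. If $r\ge(4\pi+\delta)t$ and $\theta$ is close to $\frac12$, the second term dominates and $(\nu-2\pi z)t\lesssim1$. This gives the two-sided bound. ∎

### (c) The wake

Constants may now depend on $f_0$. The upper bound follows from (5.2). For the lower bound, take a nonzero $\phi\ge0$ in $C_c^\infty(1,2)$ and put
$$\zeta(x)=|x|^{-1}\phi\Big(\frac{ct-|x|}\ell\Big),\qquad I(h)=\iint\zeta(x)h(t,x,v)\,dv\,dx.$$
Since $\|\zeta\|_{L^1}\asymp t\ell$, it suffices to show that $\ell^{5/2}I(f)$ has a nonzero limit. Terms of size $O(t^{-3})$ in the layer contribute $o(\ell^{-5/2})$, because $b<4/7$.

**Step 1: the leading profile.** The hypotheses say that $m_0=\int Pf_0\,dx$ is a nonzero multiple of $|v|^2M$. Hence $\Pi_j(0,\omega)m_0=0$ for $j=3,4$.

For the function $g$ associated with $(f_0,0)$, taking moments gives $\int P\mathcal Ag\,dX=m_0$. Since $K_0(1-P)$ and $\partial K_0$ lie in $\mathfrak K$, the mean value theorem gives $u=K_0m_0+O(\Phi_2)$.

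In (3.6), replace $e^{t\Lambda_j(k)}b_j(k,\omega)$ by $e^{-\kappa_jk^2t}b_j(0,\omega)$. This changes $g_j$ by $\partial_p$ of a Gaussian of order $1/2$, so (3.7) with $n=3$ bounds the error. Only the two acoustic modes survive. They contribute equally, by the symmetry $(k,\omega)\mapsto(-k,-\omega)$, and they are exponentially small for $|x|\le ct/2$.

Keeping the leading boundary term in (3.7), we obtain $u=u_0+O(\Phi_2+T^{-3})$ in $E$, where
$$u_0=\mathbf 1_\Sigma\,\alpha(t,x)\,E_{x/|x|}M,\qquad\alpha=C_2|x|^{-1}t^{-3/2}\,d\,e^{-d^2/(4\kappa_1t)},\qquad C_2\ne0.$$

**Step 2: reduction to the source $U_0=Q(u_0,u_0)$.** For $K\in\mathfrak K$ and $\|\mathcal F\|\lesssim\Psi^2$,
$$|I(K*\mathcal F)|\lesssim\ell^{-2}\int_{cs+|y|\ge\ell/2}\|\mathcal F\|\,dY+o(\ell^{-5/2}).\tag{7.1}$$
Indeed, by Step 1 of Proposition 4.1, three parts are $O(t^{-3})$ in the layer: the remainder in (3.5), the late sources, and the sources with $cs+|y|\le\ell/2$. In the rest, move $\partial_p^j$ onto $\zeta$. This yields the factor $t^{j-2}\ell^{-j}\le\ell^{-2}$.

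The source $U_u-U_0$ is bounded by $Czw\,\Psi\min(\Psi,\Phi_2+T^{-3})$, and $\int\Psi(\Phi_2+T^{-3})\,dx\lesssim T^{-2}$. By (3.9), (3.10) and (7.1), $I(\mathrm{Fl}(0,U_u-U_0))=o(\ell^{-5/2})$.

The $\mathrm{Loc}$ terms and the terms in (5.1) are $O(t^{-3})$ in the layer. Since $U_0$ takes values in $\mathcal G$, linear uniqueness and (3.8) give $\mathrm{Fl}(0,U_0)=K_0*U_0+O(\Psi^2)$. Thus
$$I(f)=I(K_0*U_0)+o(\ell^{-5/2}).$$
As $PU_0=0$, (7.1) applies again. It lets us restrict to $\ell/(6c)\le s\le\Lambda\ell$, with an additional error $O(\Lambda^{-1/2}\ell^{-5/2})$.

**Step 3: the coupling coefficient.** Let $\mathbf n\in S^2$. Expanding $Q(Me^{\epsilon E_{\mathbf n}},Me^{\epsilon E_{\mathbf n}})=0$ gives
$$U_{\mathbf n}:=Q(E_{\mathbf n}M,E_{\mathbf n}M)=-\tfrac12\mathcal L(E_{\mathbf n}^2M).$$
From $\Pi_1B=(-ick+O(k^2))\Pi_1$ we get
$$\Pi_1(k,\omega)U_{\mathbf n}=-\tfrac{ik}2\,\Pi_1(0,\omega)\big[(v\cdot\omega-c)E_{\mathbf n}^2M\big]+O(k^2).$$
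Now $(v\cdot\omega-c)E_\omega=(v\cdot\omega)^2-|v|^2/3+v\cdot\omega\,(|v|^2-5)/(3c)$. With $\mu=\mathbf n\cdot\omega$,
$$\int(v\cdot\omega-c)E_\omega E_{\mathbf n}^2M\,dv=\big(2\mu^2-\tfrac23\big)+\tfrac43\mu=\tfrac23\,\mathsf p(\mu),\qquad\mathsf p(\mu)=3\mu^2+2\mu-1.$$
Also $\int E_\omega M\,dv=1/c\ne0$.

Insert (3.6), with $n=3$, for $K_0^\circ(1-P)$. The integral of $\zeta$ over the plane $x\cdot\omega=p$ is $2\pi\int_{|p|}^\infty\rho\,\zeta\,d\rho$. Its third derivative in $p$ is
$$-2\pi\ell^{-2}\operatorname{sgn}(p)\,\phi''\big((ct-|p|)/\ell\big).$$
Each $g_j$ is concentrated at scale $\sqrt t\ll\ell$, with integral tending to $2\pi b_j(0,\omega)$. The nonmoving modes miss the support of this derivative, and the acoustic modes again contribute equally. So, uniformly for $|Y|\lesssim\Lambda\ell$,
$$\iint\zeta\,K_0(X-Y)U_{\mathbf n}\,dv\,dx=C_3\ell^{-2}\Big(\int_{S^2}\phi''\Big(\frac{cs-y\cdot\omega}\ell\Big)\mathsf p(\mathbf n\cdot\omega)\,d\omega+o(1)\Big),\qquad C_3\ne0.$$

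**Step 4: the limit.** We have $U_0=\mathbf 1_\Sigma\,\alpha^2U_{y/|y|}$. The measure $\alpha(s,y)^2dy$ has mass asymptotic to a positive multiple of $s^{-3/2}$, and it concentrates on $|y|=cs+O(\sqrt s)$.

Rescale $s$ by $\ell$, let $t\to\infty$, and then let $\Lambda\to\infty$. We find that $\ell^{5/2}I(f)$ tends to a nonzero multiple of
$$\int_0^\infty s^{-3/2}\int_{-1}^1\phi''(cs(1-\mu))\,\mathsf p(\mu)\,d\mu\,ds=\sqrt c\int_1^2\frac{\phi''(a)}{a^{3/2}}\,da\int_{-1}^1\sqrt{1-\mu}\;\mathsf p(\mu)\,d\mu.$$
The first integral on the right is $\frac{15}4\int a^{-7/2}\phi\,da>0$. The second is $-64\sqrt2/105\neq0$. ∎
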